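# Triangle-free plane graphs are area-universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every triangle-free plane graph has a planar straight-line drawing in which the inner faces have arbitrarily prescribed positive areas. In particular, this proves the conjecture that all plane quadrangulations, equivalently all bipartite plane graphs, are area-universal. It also follows that any face areas of any plane graph with $m$ edges can be realized with at most $m/3$ bends.

## 1. Introduction

All graphs are finite and simple. A *drawing* of a plane graph is a planar straight-line drawing with the same embedding and outer face. A plane graph is *area-universal* if every assignment of positive numbers to its inner faces is realized by the face areas of some drawing. The definition in [9] allows zero areas and accepts limits of drawings. Our theorem covers both versions.

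### Previous results

Thomassen [12] proved that plane cubic graphs are area-universal, and Biedl and Ruiz Velázquez [1] proved this for planar partial 3-trees. The octahedron is not area-universal (Ringel [11]), and neither is any Eulerian triangulation other than $K_3$ (Kleist [8]). Kleist [8] also showed that every 1-subdivision of a plane graph is area-universal. Thus $m$ bends, one on each edge, always suffice.

It has been conjectured that all plane quadrangulations are area-universal; see [3]. Grids were settled in [2]. The best result I know of is due to Evans, Felsner, Kleist and Kobourov [3], who proved the conjecture for several infinite classes and for all quadrangulations with at most 13 vertices.

### New results

**Theorem 1.** Every triangle-free plane graph $G$ is area-universal. If the outer face of $G$ is bounded by a 4-cycle, this cycle may be prescribed to be any strictly convex quadrilateral with the correct area and orientation. Every nonnegative area assignment is realized by a limit of drawings.

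This proves the conjecture and extends it beyond bipartite graphs.

**Corollary 2.** Every plane graph with $m$ edges has a set of at most $m/3$ edges such that every positive area assignment can be realized by bending only these edges, each at most once.

*Proof.* By the Four Colour Theorem, the graph has a proper 4-colouring. There are three ways to split the colours into two pairs, and each edge lies within a pair for exactly one of them. So for some split, at most $m/3$ edges lie within a pair. Every triangle contains such an edge. Subdivide each of these edges once and apply Theorem 1. ∎

### Method

Our proof has parallels with Kleist's approach to triangulations with a special vertex order [9]. She reduces the area equations to one degree of freedom and obtains a real solution from the sign change of an odd-degree polynomial. Genericity excludes coincidences, and compactness handles degenerate limits.

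We work at all vertices simultaneously. For quadrangulations, each inner vertex gets one degree of freedom, whose two extremes collapse two different faces. This forces one sign change per vertex, and the multidimensional intermediate value theorem gives a solution (Section 3). One vertex cannot collapse a pentagon. For the general theorem, we use a generic perturbation to make enough vertices cooperate (Sections 4–6).

We use Tutte drawings in place of Kleist's vertex-by-vertex construction. Haas et al. [7] used Tutte weights to force the shapes of faces. Feedback from face areas appears in the air-pressure method for floorplans (see [4]) and, as a heuristic for Tutte drawings, in [5].

## 2. Preliminaries

### 2.1 Reduction to short faces

A *core* is a 2-connected triangle-free plane graph whose outer face has length 4 and whose inner faces have length 4 or 5. We shall prove the following.

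**Theorem 3.** Let $G$ be a core with set of inner faces $F$. Let $A_f>0$ for $f\in F$, and let $\Omega$ be a strictly convex quadrilateral of area $\sum_f A_f$. Then $G$ has a drawing with outer cycle $\partial\Omega$ in which each $f\in F$ has area $A_f$.

*Proof of Theorem 1 from Theorem 3.* Surround $G$ by a new 4-cycle, unless its outer face is already bounded by one. Make the graph connected by adding edges between different components. This creates no cycles.

Each inner face now has a closed boundary walk $w_1,\dots,w_k$ with $k\ge4$. Insert a new cycle $w'_1\cdots w'_k$ into the face, together with the edges $w_iw'_i$. If $k\ge6$, insert a further vertex inside the new cycle and join it to $w'_2,w'_4,\dots,w'_{2\lfloor k/2\rfloor}$. No triangle is created, and every face is bounded by a cycle of length 4 or 5. The result is therefore a core. If $G$ is bipartite, every $k$ is even and the core is a quadrangulation.

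Divide each prescribed area equally among the parts of its face, and give area 1 to each new inner face lying in the outer face of $G$. Apply Theorem 3 and delete the additions.

For a nonnegative assignment $A$, do this for $A+1/j$, taking $\Omega$ to be a square centred at the origin. The drawings are uniformly bounded, so a subsequence converges as $j\to\infty$. Areas are continuous in the coordinates, so the limit realizes $A$. ∎

From now on, $G,F,A,\Omega$ are as in Theorem 3. We assume $|F|\ge2$, since otherwise there is nothing to prove. Let $I$ be the set of inner vertices of $G$, and let $d_f$ be the length of $f$. Write $t_+=\max(t,0)$.

### 2.2 A counting lemma

For $Z\subseteq F$, let $N(Z)$ be the set of inner vertices lying on a face of $Z$. Call $v\in N(Z)$ *pinched* if the faces of $Z$ at $v$ are not consecutive in the cyclic order around $v$. Let $P(Z)$ be the number of pinched vertices.

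**Lemma 4.** If $\emptyset\ne Z\subsetneq F$, then
$$\sum_{f\in Z}(d_f-2)+P(Z)\le 2|N(Z)|.$$

*Proof.* Let $H$ be the union of the outer cycle and the boundaries of the faces in $Z$. It has $|N(Z)|+4$ vertices. Its faces are the outer face, the faces in $Z$, and $h\ge1$ others, which we call holes. No edge of $H$ has holes on both sides.

Let $B$ be the graph formed by the $b$ edges of $H$ that border a hole. The boundary of each hole contains a cycle, so $4h\le b$. Euler's formula and double counting give
$$|N(Z)|+4-|E(H)|+(|Z|+h+1)\ge2,\qquad 2|E(H)|=\sum_{f\in Z}d_f+b+4.$$
Hence
$$\sum_{f\in Z}(d_f-2)\le 2|N(Z)|+2-b+2h\le 2|N(Z)|+2-b/2. \tag{1}$$

The edges of $B$ are exactly the edges of $G$ that have a face of $F\setminus Z$ on precisely one side. So every vertex of $B$ has positive even degree, and pinched vertices have degree at least 4 in $B$. Therefore $b\ge |V(B)|+P(Z)$.

Since $B$ is planar, triangle-free and contains a cycle,
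$$b\le 2|V(B)|-4\le 2b-2P(Z)-4.$$
Thus $b/2\ge P(Z)+2$. Substitute this into (1). ∎

### 2.3 Tutte drawings and their limits

Insert a *centre* $z_f$ into each $f\in F$ and join it to all vertices of $f$. The resulting graph $T$ is simple, and its inner faces are triangles. Fix the outer vertices at the corners of $\Omega$, respecting the orientation.

A *weighting* $\lambda$ assigns to each inner vertex $u$ of $T$ a probability vector $\lambda_u$ on its neighbours. A placement $p:V(T)\to\Omega$ is an *equilibrium* for $\lambda$ if
$$p(u)=\sum_w\lambda_u(w)\,p(w)\qquad\text{for every inner vertex $u$ of $T$.} \tag{2}$$

We use the Tutte–Floater theorem ([13]; [6, Theorem 4.1]) in the following form. *If all weights are positive, then (2) has a unique solution, and this solution is a drawing of $T$.* The solution depends continuously on the weights.

For $0<\varepsilon<1$, let $p^\varepsilon(\lambda)$ be the drawing obtained by replacing each $\lambda_u$ with $(1-\varepsilon)\lambda_u+\varepsilon\cdot(\text{uniform vector})$. With $D=\operatorname{diam}\Omega$, the drawing $p=p^\varepsilon(\lambda)$ satisfies
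$$\Big|p(u)-\sum_w\lambda_u(w)p(w)\Big|\le\varepsilon D. \tag{3}$$
Consequently, if $\varepsilon_j\to0$ and $\lambda_j\to\lambda$, then a subsequence of $p^{\varepsilon_j}(\lambda_j)$ converges to an equilibrium for $\lambda$.

For any placement $p$, define
$$\operatorname{ar}_f(p)=\frac12\sum_{uv}\det\big(p(u)-p(z_f),\,p(v)-p(z_f)\big), \tag{4}$$
where $uv$ runs counterclockwise over the edges of $f$. This is continuous in $p$ and equals the area of $f$ when $p$ is a drawing. The term of an edge vanishes if its ends are collinear with $p(z_f)$. In particular, it vanishes if one end is placed at $p(z_f)$.

## 3. Quadrangulations

This section proves Theorem 3 when all $d_f=4$, which already settles the conjecture. The general proof does not depend on it.

**A spanning tree on the faces.** Here $|F|=|I|+1$, and Lemma 4 gives $|N(Z)|\ge|Z|$ for all $Z\subsetneq F$. We claim that each $v\in I$ can be assigned two incident faces $f_v^+,f_v^-$ so that these pairs form a spanning tree on $F$. This is an instance of a theorem of Lovász [10], and we include the short proof.

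Fix $f_0\in F$. By Hall's theorem, there is a bijection $v\mapsto f_v^+$ from $I$ to $F\setminus\{f_0\}$ such that $v$ lies on $f_v^+$. Grow a tree from $f_0$. If its current vertex set is $Z\ne F$, only $|Z|-1$ vertices are matched into $Z$. So some $v\in N(Z)$ has $f_v^+\notin Z$. Let $f_v^-$ be a face of $Z$ at $v$, and add the edge $f_v^-f_v^+$ to the tree. Repeating this proves the claim.

**One parameter per vertex.** For $t\in[-1,1]^I$, put $s_{vf}=(\pm t_v)_+$ if $f=f_v^\pm$. Put $s_{vf}=0$ for all other vertex–face incidences. Define $\lambda(t)$ by normalizing the following weights, with all unlisted weights zero.

- A vertex $v\in I$ gives weight $s_{vf}+(1-2|t_v|)_+$ to $z_f$, for each face $f$ at $v$.
- The centre $z_f$ gives weight $(2s_{vf}-1)_++1-\max_u s_{uf}$ to the vertex opposite $v$ in $f$, for each vertex $v$ of $f$.

The weights at each vertex have positive sum, so $\lambda(t)$ is continuous.

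Suppose $\max_u s_{uf}=1$. We claim that $\operatorname{ar}_f(p)=0$ for every equilibrium $p$. All vertices of $S=\{v:s_{vf}>1/2\}$ are placed at $p(z_f)$, and $p(z_f)$ is a convex combination of the vertices opposite them. If $S$ is a single vertex or contains two opposite vertices, then every edge of $f$ has an end at $p(z_f)$. Otherwise $S$ consists of two adjacent vertices. Then three edges have an end at $p(z_f)$, and the fourth contains $p(z_f)$. In all cases (4) vanishes.

Put $\rho_f(t)=\operatorname{ar}_f(p^\varepsilon(\lambda(t)))/A_f$. For some $\varepsilon>0$ we have
$$\rho_f(t)\le\tfrac12\qquad\text{whenever }\max_u s_{uf}=1.$$
Otherwise, a convergent subsequence of counterexamples with $\varepsilon\to0$ would contradict the claim. Fix such an $\varepsilon$.

**The sign change.** Define
$$g_v(t)=\max\big(\rho_{f_v^-}(t),\tfrac12\big)-\max\big(\rho_{f_v^+}(t),\tfrac12\big).$$
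Then $g_v\le0$ when $t_v=-1$, and $g_v\ge0$ when $t_v=1$. The Poincaré–Miranda theorem states that continuous functions on a cube with these boundary signs have a common zero.

At such a zero, the spanning tree shows that $\max(\rho_f,\frac12)$ is independent of $f$. Since $\sum A_f\rho_f=\sum A_f$, some $\rho_f$ is at least 1. Hence all $\rho_f$ are equal, and so they all equal 1. ∎

## 4. Steering the vertices

We return to an arbitrary core. Each face $f$ will receive a score $x_f$, and vertices will be pulled into faces of high score. This section defines the weights at the vertices of $G$. The weights at the centres are defined in Section 6.

The neighbours of $v\in I$ in $T$ form a cycle $L_v$, which alternates between centres of faces at $v$ and neighbours of $v$ in $G$. We identify a point on an edge of $L_v$ with the corresponding probability vector on the two ends of that edge.

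**Lemma 5.** There are $R>0$ and probability vectors $\pi_v(x)$ on $V(L_v)$, for $v\in I$, that depend continuously on $x\in\mathbb R^F$ and have the following property. Whenever $\min_f x_f=0$ and $\max_f x_f=R$, there are a set $Z\subseteq\{f:x_f>0\}$ and disjoint sets $V_1,V_2\subseteq I$ such that:

(a) each $v\in V_2$ has a face $f_v\in Z$ with $\pi_v(z_{f_v})=1$;

(b) each $v\in V_1$ has an edge $e_v=vw$ of $G$, both of whose faces lie in $Z$, such that $\pi_v(z_{f_v})+\pi_v(w)=1$ for one of these two faces $f_v$;

(c) $2|V_2|+|V_1|>\sum_{f\in Z}(d_f-3)$.

*Proof.* **Generic offsets.** Number the incidences $(v,f)$ with $v\in I$ by distinct positive integers $i(v,f)$. Put
$$\eta_{vf}=|F|\,2^{i(v,f)},\qquad y_{vf}=x_f+\eta_{vf},\qquad R=|F|\,(1+\max\eta_{vf}).$$
Call a pair of distinct faces $f,g$ at $v$ *close at $v$* if $|y_{vf}-y_{vg}|<1$.

*Forest property.* Suppose each $v$ selects at most two distinct pairs that are close at $v$. Then the selected pairs, counted with multiplicity, form a forest on $F$.

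To see this, suppose $f_1,\dots,f_k$ is a cycle, with $2\le k\le|F|$, whose edge $f_if_{i+1}$ was selected by $v_i$. Then
$$\sum_i\big(y_{v_i,f_{i+1}}-y_{v_i,f_i}\big)=\sum_i\big(\eta_{v_{i-1},f_i}-\eta_{v_i,f_i}\big).$$
The left side has absolute value less than $|F|$. The $v_i$ are not all equal, because two distinct pairs do not form a cycle. After deleting the terms with $v_{i-1}=v_i$, the right side is a nonempty signed sum of distinct offsets. It is therefore a nonzero multiple of $|F|$, a contradiction.

**Definition of $\pi_v$.** Fix $v$, and let all faces in this step be faces at $v$. Define probability vectors $h$ and $\ell$ on them by
$$h_f\propto\big(1+y_{vf}-\max_g y_{vg}\big)_+,\qquad \ell_f\propto\big(1-y_{vf}+\min_g y_{vg}\big)_+.$$
Both are continuous in $x$. Call $f$ *high* if $h_f>0$ and *low* if $\ell_f>0$. Any two high faces are close at $v$, and so are any two low faces.

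For each unordered pair of distinct faces, fix an order $f,g$. Parametrize the two paths in $L_v$ from $z_f$ to $z_g$ by $[0,1]$. For a face $r\notin\{f,g\}$, let $Q^{fg}_r$ be the path that avoids $z_r$. Let $Q^{fg}_f=Q^{fg}_g$ be either one of the two paths. On the closed set of $x$ for which every high face belongs to $\{f,g\}$, put
$$\pi_v(x)=\sum_r \ell_r\,Q^{fg}_r(h_g). \tag{5}$$

Where two of these closed sets meet, only one face is high, and both formulas give the unit mass at its centre. So $\pi_v$ is continuous on their union. Extend it to $\mathbb R^F$ by applying Tietze's theorem to each coordinate and then projecting to the nearest point of the probability simplex.

**The set $Z$.** Suppose $\min x=0$ and $\max x=R$. In the sorted list of the $x_f$, some two consecutive values differ by more than $1+\max\eta_{vf}$. Let $Z$ consist of the faces above this gap. Then $\emptyset\ne Z\subsetneq F$ and $x>0$ on $Z$. At each $v\in N(Z)$:

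- all high faces lie in $Z$;
- if some face at $v$ lies outside $Z$, then all low faces lie outside $Z$.

We classify the vertices $v\in N(Z)$ and let each select close pairs inside $Z$.

1. *Exactly one face is high.* Put $v$ into $V_2$ and select no pair. Property (a) holds.

2. *At least three faces are high.* Select two distinct pairs of high faces.

3. *Exactly two faces $f,g$ are high, and $v$ is pinched.* Select $\{f,g\}$.

4. *Exactly two faces $f,g$ are high, $v$ is not pinched, and $Q^{fg}_r$ is the same path $Q$ for all low faces $r$.* Put $v$ into $V_1$ and select $\{f,g\}$.

5. *Exactly two faces $f,g$ are high, $v$ is not pinched, and $Q^{fg}_r\ne Q^{fg}_{r'}$ for two low faces $r,r'$.* Select $\{f,g\}$ and $\{r,r'\}$. These pairs are distinct because $Q^{fg}_f=Q^{fg}_g$.

To justify the last two cases, suppose $v$ is not pinched and has a face outside $Z$. The faces of $Z$ form an interval around $v$, and all low faces lie outside this interval. Every low face therefore gives the same path, namely the one whose centres all belong to faces of the interval.

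It follows that in case 5 all faces at $v$ lie in $Z$, so $\{r,r'\}\subseteq Z$. It also follows that in case 4 all centres on $Q$ belong to faces of $Z$. By (5), $\pi_v$ is then a point on an edge of $Q$, say the edge between a centre and a neighbour $w$ of $v$ in $G$. Since $w$ is an interior vertex of $Q$, both faces at $vw$ have their centres on $Q$. This proves (b).

**Counting.** Let $c_v$ be the number of pairs selected by $v$. The quantity
$$2\cdot\mathbf 1_{v\in V_2}+\mathbf 1_{v\in V_1}+c_v$$
equals 1 in case 3 and equals 2 in all other cases. The forest property gives $\sum_v c_v\le|Z|-1$. By Lemma 4,
$$2|V_2|+|V_1|\ \ge\ 2|N(Z)|-P(Z)-|Z|+1\ \ge\ \sum_{f\in Z}(d_f-3)+1.\qquad∎$$

## 5. Collapsing a face

Fix a face $f$ with centre $z$ and length $d\in\{4,5\}$. Suppose each inner vertex $v$ of $f$ has a probability vector $\pi_v$ on $V(L_v)$. We use three terms.

- The vertex $v$ is *sunk* if $\pi_v(z)=1$.
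- The vertex $v$ is *attached* if $\pi_v(z)+\pi_v(w)=1$ for one of its two neighbours $w$ on $f$.
- An edge $uv$ of $f$ is *mutual* if $\pi_u(v)=\pi_v(u)=1$.

Sunk vertices are attached. Mutual edges are pairwise disjoint, and their ends are attached but not sunk. Outer vertices of $G$ are neither sunk nor attached.

A *pattern* $\sigma$ describes a way to collapse $f$ by moving $z$ to a *target* vertex $c(\sigma)$.

- If $d=4$, a pattern is an inner vertex $v$ of $f$. Its target is the opposite vertex. It is *valid* if $v$ is sunk.
- If $d=5$, label the vertices cyclically by $\mathbb Z_5$. A pattern is an ordered pair $(v,u)$ of distinct inner vertices of $f$. Its target is $v+3$ if $u\in\{v+1,v+2\}$, and $v-3$ if $u\in\{v-1,v-2\}$. It is *valid* if $v$ is sunk and $u$ is attached.

These definitions are invariant under rotation and reflection of the labels.

In the next two lemmas, $p$ is a placement with $p(v)=\sum_w\pi_v(w)p(w)$ for all inner vertices $v$ of $f$. Let $K$ be the convex hull of the positions of the vertices of $f$, and assume $p(z)\in K$.

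**Lemma 6.** Let $q\ne p(z)$ be an extreme point of $K$. If all vertices of $f$ placed at $q$ are attached, then two of them form a mutual edge.

*Proof.* Let $W$ be the nonempty set of vertices of $f$ placed at $q$. For $v\in W$ we have $q=\pi_v(z)p(z)+\pi_v(w)p(w)$, where $w$ is a neighbour of $v$ on $f$ and the two weights sum to 1. Since $q$ is extreme and $q\neq p(z)$, we get $\pi_v(w)=1$ and $w\in W$. So each vertex of $W$ points to a neighbour in $W$.

As $K\ne\{q\}$, the set $W$ is not the whole boundary cycle. Following the pointers therefore leads to two vertices that point to each other. ∎

**Lemma 7.** If $p(z)$ is a convex combination of positions of targets of valid patterns, then $\operatorname{ar}_f(p)=0$.

*Proof.* First suppose $p(z)=p(c(\sigma))$ for a single valid pattern $\sigma$. If $d=4$, two opposite vertices are at $p(z)$, so (4) vanishes.

If $d=5$, we may assume $\sigma=(0,u)$ with $u\in\{1,2\}$. Then $0$ and $3$ are at $p(z)$, so only the edge $12$ can contribute to (4). The vertex $u$ lies on a segment from $p(z)$ to one of its neighbours on $f$. If that neighbour is $0$ or $3$, then $p(u)=p(z)$. Otherwise $p(1),p(2),p(z)$ are collinear. So this term vanishes too.

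Now consider the general case, and suppose $\operatorname{ar}_f(p)\ne0$. By the above, no valid pattern has its target at $p(z)$. Hence $p(z)$ is not an extreme point of $K$, and
$$\text{two valid patterns have their targets at different positions.} \tag{6}$$

Let $m$ be the number of mutual edges, and let $k$ be the number of attached vertices not on mutual edges. There is a sunk vertex, so $k\ge1$. Since the area is nonzero, $K$ has at least three extreme points. By Lemma 6, each is occupied by an unattached vertex or by both ends of a mutual edge. Thus $3\le(d-k-2m)+m$, that is,
$$k+m\le d-3.$$

If $d=4$, there is only one valid pattern, contradicting (6). If $d=5$, a valid pattern needs two attached vertices, so two cases remain.

*Case $(k,m)=(1,1)$.* Label the sunk vertex $0$. The mutual edge is $12$, $23$ or $34$. The two valid patterns then have targets $(3,3)$, $(3,2)$ or $(2,2)$, respectively. In the middle case $p(2)=p(3)$. Each case contradicts (6).

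*Case $(k,m)=(2,0)$.* By (6), both orderings of the two attached vertices are valid patterns, so both vertices are sunk. Up to symmetry they are $\{0,1\}$ or $\{0,2\}$. For $\{0,1\}$ both targets are $3$, contradicting (6). For $\{0,2\}$ the targets are $3$ and $4$. Then $p(z)$ lies on the edge $34$, and every other edge has an end at $p(z)$. So (4) vanishes, a contradiction. ∎

## 6. Proof of Theorem 3

Take $R$ and $\pi_v(x)$ from Lemma 5.

### Weights at the centres

For $0<\tau<1/2$, let $\chi_\tau:[0,1]\to[0,1]$ be continuous, equal to 0 on $[0,1-2\tau]$ and equal to 1 on $[1-\tau,1]$. For an inner vertex $v$ of a face $f$, put
$$\alpha_{vf}=\chi_\tau\big(\pi_v(z_f)\big),\qquad \beta_{vf}=\chi_\tau\Big(\pi_v(z_f)+\max_w\pi_v(w)\Big),$$
where $w$ ranges over the two neighbours of $v$ on $f$.

The *strength* $\gamma_\sigma$ of a pattern of $f$ is $\alpha_{vf}$ if $\sigma=v$, and $\alpha_{vf}\beta_{uf}$ if $\sigma=(v,u)$. Let $\gamma_f^*$ be the largest strength, or 0 if $f$ has no patterns. Define a probability vector on the vertices $w$ of $f$ by
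$$\mu_f(w)\ \propto\ 1-\gamma_f^*+\sum_{\sigma:\,c(\sigma)=w}\gamma_\sigma. \tag{7}$$
The normalizing sum is at least 1.

The vectors $\pi_v$ at the vertices and $\mu_f$ at the centres form a weighting $\lambda_\tau(x)$ that is continuous in $x$. Let
$$p_{\tau,x}=p^{\varepsilon}(\lambda_\tau(x))\qquad\text{with }\varepsilon=\tau^2.$$
This is a drawing for every $\tau$ and $x$.

### The fixed point

By Brouwer's theorem, the continuous map of $[0,R]^F$ to itself given by
$$x_f\ \longmapsto\ \min\Big(R,\ \big(x_f+\operatorname{ar}_f(p_{\tau,x})-A_f\big)_+\Big)$$
has a fixed point $x$. At this point, a face that is too large has $x_f=R$, and a face that is too small has $x_f=0$.

Suppose, for a contradiction, that no drawing $p_{\tau,x}$ realizes $A$. The total area is always correct, so some face is too large and some face is too small. For every $\tau$ we therefore obtain an $x$ with
$$\min x=0,\qquad\max x=R,\qquad \operatorname{ar}_f(p_{\tau,x})\ge A_f\ \text{ whenever }x_f>0. \tag{8}$$

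### Choosing a face that must collapse

Apply Lemma 5 to this $x$. Each $v\in V_2$ gives two tokens to $f_v$, and each $v\in V_1$ gives one token to $f_v$.

We make one adjustment. Call distinct vertices $u,v\in V_1$ *partners* if $e_u=e_v=uv$ and $f_u=f_v$. Each vertex has at most one partner. If both partners give weight at most $\tau$ to $z_{f_v}$, one of them gives its token to the other face at $uv$ instead. That face also lies in $Z$.

Every vertex $v$ that gives a token to a face $f$ has $\beta_{vf}=1$. This includes a vertex whose token was moved, since it has weight at least $1-\tau$ on its partner. Every vertex $v$ that gives two tokens to $f$ also has $\alpha_{vf}=1$.

By Lemma 5(c), some $f\in Z$ receives at least $d_f-2$ tokens. Let $U$ be the set of vertices that give tokens to $f$. If one of them gives two tokens, then it forms a pattern of strength 1, alone if $d_f=4$ and together with a second member of $U$ if $d_f=5$. Therefore
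$$\gamma_f^*=1\qquad\text{or}\qquad |U|\ge d_f-2. \tag{9}$$

### Passing to the limit

Choose $\tau_j\to0$, with corresponding points $x_j$ and drawings $p_j$. Pass to a subsequence along which $f$ and $U$ are constant, $x_j\to\bar x$, $p_j\to p$, and each pattern strength of $f$ converges to a limit $\bar\gamma_\sigma$.

Write $z=z_f$, $\bar\pi_v=\pi_v(\bar x)$ and $\bar\gamma^*=\lim\gamma_f^*$. The terms of Section 5 now refer to $\bar\pi$. The limit has the following properties.

- By (8), $\operatorname{ar}_f(p)\ge A_f>0$.
- By (3), $p(v)=\sum_w\bar\pi_v(w)p(w)$ for all $v\in I$. Likewise $p(z)=\sum_w\bar\mu(w)p(w)$, where $\bar\mu$ is given by (7) with the limiting strengths.
- Every pattern with $\bar\gamma_\sigma>0$ is valid, and every vertex of $U$ is attached. This holds because $\chi_{\tau_j}(t)>0$ implies $t>1-2\tau_j$.

If $\bar\gamma^*=1$, then $\bar\mu$ is supported on targets of valid patterns. Lemma 7 gives $\operatorname{ar}_f(p)=0$, a contradiction.

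So $\bar\gamma^*<1$. By (9), at most two vertices of $f$ lie outside $U$. By (7), $\bar\mu$ is positive on every vertex of $f$. The convex hull $K$ is two-dimensional because the area is positive, so $p(z)$ lies in its interior.

The set $K$ has at least three extreme points, so one of them, $q$, is occupied only by vertices of $U$. By Lemma 6, there is a mutual edge $uv$ with $u,v\in U$ and
$$p(u)=p(v)=q\ne p(z). \tag{10}$$

Consider stage $j$ for large $j$. The weights that $u$ and $v$ give each other tend to 1. Hence $u,v\in V_1$ and $e_u=e_v=uv$. Neither token was moved: otherwise $u$ and $v$ would be partners whose tokens lie in different faces, whereas both tokens lie in $f$. So $f_u=f_v=f$, and $u,v$ are partners to which the adjustment did not apply.

Thus at least one of them, say $v$, gives $z$ a weight $t>\tau_j$. Let $t'$ be the weight that $u$ gives to $z$. Put
$$r_v=|p_j(v)-p_j(z)|,\qquad r_u=|p_j(u)-p_j(z)|.$$
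By Lemma 5(b) and (3),
$$r_v\le(1-t)\,r_u+\tau_j^2D,\qquad r_u\le(1-t')\,r_v+\tau_j^2D.$$
Hence $r_v\le(1-\tau_j)r_v+2\tau_j^2D$. This gives $r_v\le2\tau_jD$ and $r_u\le3\tau_jD$. Letting $j\to\infty$ yields $p(u)=p(v)=p(z)$, contradicting (10).

Therefore some drawing $p_{\tau,x}$ realizes $A$ exactly. Deleting the centres proves Theorem 3, and with it Theorem 1. ∎
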